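# A direct proof of full abstraction for fair testing in CCS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschowitz proved that the Hirschowitz–Pous interpretation of CCS by innocent presheaves preserves and reflects fair testing equivalence. The published proof goes through the theory of playgrounds and a reduction of fair testing to tree-like tests. We prove the same theorem directly from the definitions, in five short lemmas. The proof shows that, on translated processes, every semantic test acts as a finite conjunction of CCS tests.

## 1. Introduction

### Known results

Hirschowitz and Pous [7] interpret each CCS process $P$ as a strategy $⟦P⟧$ in a multi-player game, and define fair testing for strategies. The main theorem of Hirschowitz [5] says that $P$ and $Q$ are fair testing equivalent if and only if $⟦P⟧$ and $⟦Q⟧$ are.

The complete proof is in the 80-page paper [6], which also develops a general theory of independent interest. It has four parts:

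1. It axiomatises *playgrounds*, which are pseudo double categories with extra structure, and derives two bisimilar transition systems from any playground.
2. It verifies the axioms for the CCS game, using a correctness criterion for plays and factorisation systems.
3. It compares these transition systems with CCS through two changes of alphabet, in a framework of "graphs with complementarity".
4. It reduces fair testing to tree-like tests, generalising the failures of Rensink and Vogler [11].

Eberhart, Hirschowitz and Seiller [3] prove an analogue for the π-calculus and a class of testing equivalences. They also show that every strategy is equivalent to a translated process. Their proof again constructs a playground and uses the theory of [6]. A general construction of the underlying double categories is given in [2]. I know of no proof of the theorem that avoids playgrounds.

### What is new

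The contribution is the proof. It covers the same model, the same possibly infinite processes and all semantic tests. It uses the definitions of [5], but no lemma of [2, 3, 5, 6, 7] and no characterisation of fair testing. There are two steps.

- Fair testing only inspects closed-world plays. On such a play, a state of a strategy is just a labelling of a forest, and every extension can be made one move at a time (Lemmas 1 and 2).
- The final position of a labelled play can be written as a finite CCS-like term, called a *net*, which obeys the usual CCS rules (Lemma 3). Each process is weakly bisimilar to its own net (Lemma 4). Each net is finitely branching, and hence bisimilar to a process (Lemma 5).

Nets keep the tree structure of parallel composition and restriction. The usual restriction rule therefore handles private channels, with no change of alphabet, renaming or structural congruence. Since all tests turn out to be definable, no reduction to special tests is needed.

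Several ingredients have precedents. Reading presheaves as forests goes back to [8], and [6] describes strategies informally as generalised syntax trees. Syntactic configurations of strategies appear in [5, 3], and definability appears in [3]. The argument of Lemma 2 is familiar from processes of Petri nets [4]. Encoding $\tau$ by a private handshake is CCS folklore.

## 2. Definitions and statement

We identify $n$ with $\{1,\dots,n\}$. The definitions are those of [5]; two conventions are discussed in Section 6.

### 2.1 CCS

*Processes over $n$* are the possibly infinite terms
$$P ::= \textstyle\sum_{i\in r}\alpha_i.P_i \quad\big|\quad P\,|\,P \quad\big|\quad \nu P .$$
Sums are finite, and $0$ is the empty sum. Each $\alpha_i$ is $a$ or $\bar a$ with $a\in n$, or the tick $\heartsuit$. In $\nu P$, the body is over $n+1$ and the bound name is $n+1$.

Transitions are given by finite derivations from the usual rules:

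- **(sum)** $\sum_i\alpha_i.P_i\xrightarrow{\alpha_i}P_i$.
- **(par)** If $P\xrightarrow{\alpha}P'$, then $P|Q\xrightarrow{\alpha}P'|Q$ and $Q|P\xrightarrow{\alpha}Q|P'$.
- **(com)** If $P\xrightarrow{\alpha}P'$, $Q\xrightarrow{\beta}Q'$ and $\{\alpha,\beta\}=\{a,\bar a\}$, then $P|Q\xrightarrow{\tau}P'|Q'$.
- **(res)** If $P\xrightarrow{\alpha}P'$ over $n+1$ and $\alpha\notin\{n+1,\overline{n+1}\}$, then $\nu P\xrightarrow{\alpha}\nu P'$.

In any transition system, write $\Rightarrow$ for zero or more $\tau$-steps. Call a state $x$ **fair** if, whenever $x\Rightarrow y$, there is $z$ with $y\Rightarrow z\xrightarrow{\heartsuit}$. Processes $P,Q$ over $n$ are *fair testing equivalent* [1, 10] if, for every $R$ over $n$, $P|R$ is fair exactly when $Q|R$ is.

Write $\approx$ for weak bisimilarity [9]. We use two standard facts.

**(B1)** Fairness is invariant under any weak bisimulation, even one that only matches the labels $\tau$ and $\heartsuit$. Indeed, let $x$ be fair and related to $y$, and let $y\Rightarrow y'$. Match this by $x\Rightarrow x'$, continue from $x'$ to a tick, and match that continuation from $y'$.

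**(B2)** If $A\approx A'$ and $B\approx B'$, then $A|B\approx A'|B'$. This holds whenever the transitions of $|$ are given by (par) and (com), because such pairs then form a weak bisimulation.

### 2.2 The game

The category $\mathbb C$ is presented as follows, for all $n,m\in\mathbb N$, $i\in n$ and $j\in m$.

- There are objects $\star$ and $[n]$, with arrows $s_i:\star\to[n]$.
- There are *basic* objects $b\in\{\pi^l_n,\pi^r_n,\heartsuit_n,\nu_n,\iota_{n,i},o_{n,i}\}$, with arrows $t:[n]\to b$ and $s:[n']\to b$ such that $s s_i=t s_i$. Here $n'=n+1$ if $b=\nu_n$, and $n'=n$ otherwise.
- There are objects $\pi_n$, with arrows $l:\pi^l_n\to\pi_n$ and $r:\pi^r_n\to\pi_n$ such that $lt=rt$.
- There are objects $\tau_{n,i,m,j}$, with arrows $\epsilon$ from $o_{n,i}$ and $\rho$ from $\iota_{m,j}$ such that $\epsilon t s_i=\rho t s_j$.

We often omit arities, writing for instance $\iota_i$ and $o_i$. We identify objects with their representable presheaves.

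Let $U$ be a presheaf on $\mathbb C$. The *type* of an element $e$ is the object it lies over, and its *faces* are the elements $e\cdot g=U(g)(e)$. Elements of type $\star$ are *channels*. Elements of type $[n]$ are *players* of arity $n$, and the $i$-th channel of a player $p$ is $p\cdot s_i$. We call an element $e$ of basic type an *edge*, with source $e\cdot t$ and target $e\cdot s$.

A *position* is a finite presheaf with only channels and players. Morphisms of positions are injective maps.

Each object $c$ other than $\star$ and the $[n]$ gives a *local move*, the cospan
$$\mathrm{Init}_c\hookrightarrow c\hookleftarrow \mathrm{Fin}_c .$$
Its initial position is generated by the sources of the one or two edges of $c$, and its final position by their targets. Let $I_c$ consist of the channels of $\mathrm{Init}_c$. A *move of type $c$* is obtained by pushing out this cospan along an arbitrary presheaf map from $I_c$ to a position $W$.

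A *play on $X$* is a composite, by pushout, of zero or more moves, with initial position $X$. A *morphism* of plays on $X$ is an injective map of the middle presheaves that fixes $X$. Everything below is invariant under isomorphism, so we treat injections as inclusions.

Moves of types $\heartsuit,\nu,\pi,\tau$ are *closed-world*, and so are their composites. A closed-world play is *successful* if it contains a $\heartsuit$ move.

### 2.3 Strategies

A *view on $X$* is a pair $(V,x)$, where $x:[n]\to X$ is a player and $V$ is a play on $[n]$ composed of basic local moves. Morphisms $(V,x)\to(V',x)$ are morphisms of plays on $[n]$, and there are none between views of different players. A *strategy on $X$* is a presheaf $S$ of finite ordinals on this category. The order on the ordinals plays no role below.

The edges of a view form a single path from its initial player, and their types spell a word $w$. A morphism of views is forced edge by edge. It therefore exists exactly when the first word is a prefix of the second, and it is then unique. So $S$ amounts to finite sets $S(x,w)$ with restriction maps $S(x,wb)\to S(x,w)$.

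We regard these data as a forest.

- Its *nodes* are the elements of the disjoint union of the sets $S(x,w)$.
- The *roots over $x$* are the elements of $S(x,\varepsilon)$, where $\varepsilon$ is the empty word.
- For $u\in S(x,w)$, the set $u[b]$ of *$b$-children* consists of the elements of $S(x,wb)$ that restrict to $u$.
- The *arity* of a node is that of the last player of its view.

Each node has finitely many children, since there are finitely many basic objects of each arity.

For $P$ over $n$, the strategy $⟦P⟧$ on $[n]$ is the syntax tree of $P$. This is the definition of [5, §3.3], read as a forest. It has one root, whose children are exactly the following:

- for $P|Q$, a $\pi^l$-child with subtree $⟦P⟧$ and a $\pi^r$-child with subtree $⟦Q⟧$;
- for $\nu P$, a $\nu$-child with subtree $⟦P⟧$;
- for $\sum_i\alpha_i.P_i$, one child with subtree $⟦P_i⟧$ for each $i$, of type $\iota_a$, $o_a$ or $\heartsuit$ according as $\alpha_i$ is $a$, $\bar a$ or $\heartsuit$.

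A strategy $S$ on $X$ is extended to plays by right Kan extension, that is, by the following limit formula [5, §3.2]. Let $U$ be a play on $X$. An *occurrence* of a view $(V,x)$ in $U$ is a map $g:V\to U$ that extends $x$ and is injective, apart from any channels that $x$ itself identifies. Then $\overline S(U)$ is the set of families $\sigma_g\in S(V,x)$, indexed by all occurrences of views in $U$, such that
$$\sigma_{g\circ\mu}=S(\mu)(\sigma_g)$$
for all morphisms $\mu$ of views. A morphism $f:U\to U'$ acts by $\overline S(f)(\sigma)_g=\sigma_{f\circ g}$.

### 2.4 Semantic fair testing

Consider this condition on a strategy $S$ on a position $Z$.

> **(⊥)** For every unsuccessful closed-world play $U$ on $Z$ and every $\sigma\in\overline S(U)$, there are a successful closed-world play $U'$ on $Z$, a morphism $f:U\to U'$ and $\sigma'\in\overline S(U')$ such that $\overline S(f)(\sigma')=\sigma$.

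Let $I_n$ be the position with $n$ channels and no players, and let $h:I_n\to[n]$ be the inclusion. A *test* is a morphism of positions $k:I_n\to Y$ together with a strategy $T$ on $Y$.

Let $Z$ be the pushout of $h$ and $k$. Its players are the player of $[n]$ and those of $Y$. For a strategy $S$ on $[n]$, the disjoint union of the two forests is thus a strategy $[S,T]$ on $Z$. We say that $S$ *passes* $(k,T)$ if $[S,T]$ satisfies (⊥).

**Theorem.** *Fix $n$.*

*(a) For all processes $P,R$ over $n$, $⟦P⟧$ passes $(h,⟦R⟧)$ if and only if $P|R$ is fair.*

*(b) For every test $(k,T)$ there is a finite set $\mathcal R$ of processes over $n$ such that, for every $P$ over $n$, $⟦P⟧$ passes $(k,T)$ if and only if $P|R$ is fair for all $R\in\mathcal R$.*

*(c) Processes $P,Q$ over $n$ are fair testing equivalent if and only if $⟦P⟧$ and $⟦Q⟧$ pass the same tests.*

Part (c) is the main theorem of [5].

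## 3. From presheaves to runs

Fix a strategy $S$ on a position $Z$.

Pushouts of presheaves are computed pointwise, so appending a closed-world move to a play has a concrete description. In the final position, one chooses:

- a single player, for types $\heartsuit,\nu,\pi$;
- two distinct players $p,q$ and indices $i,j$ with $p\cdot s_i=q\cdot s_j$, for type $\tau$.

Every such choice gives a move: take $W$ to be the final position without the chosen players. The move *consumes* the chosen players and *adds* the following new elements.

- One element of the move's type, which we call its *event*.
- Its edges. For $\heartsuit$ and $\nu$, the event itself is an edge out of the chosen player. For $\pi$, there are a $\pi^l$-edge and a $\pi^r$-edge out of that player. For $\tau$, there are an $o_i$-edge out of $p$ and an $\iota_j$-edge out of $q$.
- A new target player for each edge. It has the channels of the edge's source, followed in the case of $\nu$ by one new channel.

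By induction on the number of moves, every closed-world play $U$ on $Z$ has the following properties.

**(P1)** Its players and edges form a forest whose roots are the players of $Z$. Its final position $\partial U$ consists of all the channels and the unconsumed players, which are the leaves.

**(P2)** Its events are exactly its elements of types $\heartsuit,\nu,\pi,\tau$. Each element outside $Z$ is added by exactly one event, and no element of $Z$ is added. Each player is consumed by at most one event.

The elements that an event $e$ adds or consumes are faces $e\cdot g$, for arrows $g$ that depend only on the type of $e$. Hence morphisms of closed-world plays preserve "adds" and "consumes".

A **labelling** of $U$ is a map $\lambda$ from the players of $U$ to the nodes of $S$ such that:

- $\lambda(x)$ is a root over $x$, for each player $x$ of $Z$;
- $\lambda(q)\in\lambda(p)[b]$, for each edge of type $b$ from $p$ to $q$.

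**Lemma 1.** *For closed-world plays $U$, the elements of $\overline S(U)$ correspond bijectively to the labellings of $U$. Under this correspondence, $\overline S(f)(\lambda)=\lambda\circ f$.*

*Proof.* The view with word $b_1\cdots b_k$ is the colimit of a diagram of representables
$$[n]\xrightarrow{t}b_1\xleftarrow{s}[n_1]\xrightarrow{t}b_2\xleftarrow{s}\cdots\xrightarrow{t}b_k .$$
By the Yoneda lemma, a map from this view to $U$ extending $x$ is the same as a path in $U$ from $x$ with edge types $b_1,\dots,b_k$. Every such map is an occurrence. Indeed, a path in a forest repeats no player or edge, and by (P2) its $\nu$-edges add distinct channels outside $Z$.

By (P1), paths from roots correspond bijectively to their endpoints. One occurrence factors through another by a morphism of views exactly when its path is a prefix of the other path.

So an element of $\overline S(U)$ chooses, for each player $p$, an element of $S(x,w)$, where $x$ and $w$ are the root and the word of the path to $p$. The only requirement is compatibility with restriction along each edge. This is a labelling.

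Finally, $f$ sends the path to $p$ to the path to $f(p)$, which gives the formula for $\overline S(f)$. ∎

A **run** is a closed-world play on $Z$ together with a labelling. There is a transition $(U,\lambda)\to(U',\lambda')$ when $U'$ is $U$ followed by one closed-world move and $\lambda'$ extends $\lambda$. Its label is $\heartsuit$ if the move is a tick, and $\tau$ otherwise. A run is *initial* if $U=Z$, so an initial run is a choice of one root over each player of $Z$.

**Lemma 2.** *$S$ satisfies (⊥) if and only if every initial run is fair.*

*Proof.* We first show that, if $U\subseteq U'$ are closed-world plays on $Z$, then $U'$ is obtained from $U$ by appending closed-world moves. We use induction on the number of events of $U'$ outside $U$. If there are none, then $U=U'$ by (P2), since $U$ is closed under faces.

Otherwise, fix a decomposition of $U'$ into closed-world moves, and let $e$ be its first event outside $U$.

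- A player consumed by $e$ lies in $Z$ or is added by an earlier event, so it lies in $U$. No event of $U$ consumes it, because $e$ is its only consumer in $U'$. Hence it lies in $\partial U$.
- No element added by $e$ lies in $U$. Otherwise, being outside $Z$, it would also be added by an event of $U$, contradicting (P2) for $U'$.

Adjoining to $U$ the elements added by $e$ therefore appends one move, and the result is contained in $U'$. The induction hypothesis applies to it.

Labellings restrict to the intermediate plays. So, by Lemma 1, the conclusion of (⊥) for a run $(U,\lambda)$ says exactly that this run can reach a successful run by transitions. When $U$ is unsuccessful, we may stop at the first tick, so this is equivalent to $(U,\lambda)\Rightarrow\xrightarrow{\heartsuit}$.

Finally, the runs with $U$ unsuccessful are exactly those reached from initial runs by $\tau$-steps. ∎

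## 4. Nets

A *thread over $n$* is an expression $u\langle c\rangle$, where $u$ is a node of some strategy, of arity $m$ say, and $c=(c_1,\dots,c_m)$ is a list of names in $n$. **Nets over $n$** are the *finite* terms
$$N ::= u\langle c\rangle \quad\big|\quad 0 \quad\big|\quad N\,|\,N \quad\big|\quad \nu N ,$$
where the body of $\nu N$ is over $n+1$. Their transitions are given by (par), (com), (res) and the following axioms for threads over $n$:
$$
\begin{array}{lll}
\text{(in)} & u\langle c\rangle\xrightarrow{c_i}v\langle c\rangle & \text{if } v\in u[\iota_i],\\
\text{(out)} & u\langle c\rangle\xrightarrow{\overline{c_i}}v\langle c\rangle & \text{if } v\in u[o_i],\\
\text{(tick)} & u\langle c\rangle\xrightarrow{\heartsuit}v\langle c\rangle & \text{if } v\in u[\heartsuit],\\
\text{(new)} & u\langle c\rangle\xrightarrow{\tau}\nu\,(v\langle c,n+1\rangle) & \text{if } v\in u[\nu],\\
\text{(fork)} & u\langle c\rangle\xrightarrow{\tau}v\langle c\rangle\,|\,v'\langle c\rangle & \text{if } v\in u[\pi^l],\ v'\in u[\pi^r].
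\end{array}
$$
Each net has finitely many transitions, because it is a finite term and each node has finitely many children.

A net $N$ over $n$ determines a position $\mathrm{pos}(N)$. Its channels are the names $1,\dots,n$ and the occurrences of $\nu$ in $N$. Its players are the occurrences of threads. The $i$-th channel of $u\langle c\rangle$ is the one *denoted* by $c_i$: a name $a\le n$ denotes itself, and $n+j$ denotes the $j$-th binder on the path from the root of $N$ to this thread.

We say that $N$ **presents** the run $(U,\lambda)$ if some isomorphism $\mathrm{pos}(N)\cong\partial U$ sends each thread $u\langle c\rangle$ to a player labelled $u$.

**Lemma 3.** *The relation "presents" is a strong bisimulation for the labels $\tau$ and $\heartsuit$.*

*Proof.* Let $N$ present $(U,\lambda)$, and identify the threads of $N$ with the players of $\partial U$. By Section 3, a transition of the run is given by one of these choices:

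1. a player labelled $u$, and $v\in u[\heartsuit]$;
2. a player labelled $u$, and $v\in u[\nu]$;
3. a player labelled $u$, with $v\in u[\pi^l]$ and $v'\in u[\pi^r]$;
4. distinct players $p,q$ labelled $u,u'$, indices with $p\cdot s_i=q\cdot s_j$, and $v\in u[o_i]$, $v'\in u'[\iota_j]$.

A derivation of a $\tau$- or $\heartsuit$-transition of $N$ has either a single axiom, which is (tick), (new) or (fork), or an (out) and an (in) joined by one use of (com). The labels $\tau$ and $\heartsuit$ pass through every surrounding $|$ and $\nu$. So derivations with a single axiom correspond exactly to choices 1–3.

Now take two distinct threads $u\langle c\rangle$ and $u'\langle d\rangle$. Let $N_1|N_2$, over $m$ say, be the smallest subterm containing both. An output on $c_i$ and an input on $d_j$ pass the binders inside $N_1$ and $N_2$, and meet in (com), exactly when $c_i=d_j\le m$.

This is also exactly when $c_i$ and $d_j$ denote the same channel. Indeed, the names up to $m$ denote distinct channels, the same on both sides, whereas a name above $m$ denotes a binder inside its own side. So derivations with two axioms correspond exactly to choice 4.

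Corresponding transitions have the same label. On both sides, the chosen players are replaced by new ones carrying the chosen nodes and inheriting their channels. In case 2 the new player also gets a new last channel, which in the net is the new binder. No binder disappears, and all other threads stay under the same binders. Hence the new net presents the new run. ∎

For a process $P$ over $n$, let $N_P=u\langle1,\dots,n\rangle$, where $u$ is the root of $⟦P⟧$.

**Lemma 4.** $N_P\approx P$.

*Proof.* Consider the nets in which every thread over $m$, for any $m$, has the form $u\langle1,\dots,m\rangle$ with $u$ a node of $⟦P⟧$. This class contains $N_P$ and is closed under transitions.

Such a node $u$ is an occurrence of a subterm of $P$ over $m$. Let $N^\flat$ be the process obtained from $N$ by replacing each thread by its subterm, so that $N_P^\flat=P$. We show that the pairs $(N,N^\flat)$ form a weak bisimulation.

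Let $N\xrightarrow{\alpha}N'$. If the derivation uses (fork) or (new), then $\alpha=\tau$ and $N'^\flat=N^\flat$. Call such a step an *unfolding*. Otherwise its axioms are instances of (in), (out) or (tick), at threads whose subterms are sums. Replacing them by instances of (sum) derives $N^\flat\xrightarrow{\alpha}N'^\flat$.

Conversely, let $N^\flat\xrightarrow{\alpha}P'$. The derivation applies (sum) at one or two occurrences of sums, each reached from the root through finitely many $|$ and $\nu$. Each of these occurrences lies at or below a thread of $N$. If it lies strictly below, the subterm of that thread is a parallel composition or a restriction, and one unfolding shortens the distance.

So finitely many unfoldings give $N\Rightarrow N_1$, where $N_1^\flat=N^\flat$ and these sums are threads of $N_1$. The same derivation, with thread axioms in place of (sum), now gives $N_1\xrightarrow{\alpha}N'$ with $N'^\flat=P'$. ∎

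**Lemma 5.** *Consider a transition system with labels $\tau$, $\heartsuit$ and $a,\bar a$ for $a\in n$, in which every state has finitely many transitions. Every state is strongly bisimilar to a process over $n$. In particular, so is every net over $n$.*

*Proof.* For each state $x$, list its transitions as $x\xrightarrow{\alpha_i}x_i$ for $i\in r$. For $m\ge n$, define a process over $m$ by the guarded corecursion
$$E_m(x)=\nu\Big(\overline{m+1}.0\ \Big|\ \sum_{i\in r}\beta_i.E_{m+1}(x_i)\Big),
\qquad
\beta_i=\begin{cases}m+1&\text{if }\alpha_i=\tau,\\ \alpha_i&\text{otherwise.}\end{cases}$$
The transitions of this process are exactly
$$E_m(x)\xrightarrow{\alpha_i}\nu\big(J\,|\,E_{m+1}(x_i)\big)\qquad(i\in r),$$
where $J=0$ if $\alpha_i=\tau$, and $J=\overline{m+1}.0$ otherwise.

Consider the contexts
$$K=\nu(J_{n+1}\,|\,\nu(J_{n+2}\,|\cdots\nu(J_m\,|\,\square)\cdots)),\qquad J_j\in\{0,\ \bar j.0\},$$
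with $K=\square$ when $m=n$. The labels $\alpha_i$ mention no name above $n$. So they pass through $K$, while the outputs in $K$ can neither synchronise nor pass their binders.

The transitions of $K[E_m(x)]$ are therefore exactly one $\alpha_i$-transition to a term $K_i[E_{m+1}(x_i)]$ for each $i\in r$, where $K_i$ is again such a context. Thus the pairs $(x,K[E_m(x)])$ form a strong bisimulation. It contains $(x,E_n(x))$. ∎

## 5. Proof of the theorem

**(a)** For the test $(h,⟦R⟧)$, the position $Z$ has $n$ channels and two players, each with channel list $(1,\dots,n)$. The strategy $[⟦P⟧,⟦R⟧]$ has exactly one initial run, and $N_P|N_R$ presents it.

By Lemmas 2 and 3 and (B1), $⟦P⟧$ passes the test if and only if $N_P|N_R$ is fair. By Lemma 4, (B2) and (B1), this holds if and only if $P|R$ is fair.

**(b)** Let $(k:I_n\to Y,\ T)$ be a test. Since $k$ is injective, we can number the channels of $Y$ as $1,\dots,n+q$ so that $k$ is the inclusion of the first $n$. Let $y_1,\dots,y_r$ be the players of $Y$, with channel lists $c^1,\dots,c^r$.

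Let $G$ be the finite, possibly empty, set of tuples $\gamma=(u_1,\dots,u_r)$ in which each $u_i$ is a root of $T$ over $y_i$. For $\gamma\in G$, define the net over $n$
$$M_\gamma=\underbrace{\nu\cdots\nu}_{q}\,\big(u_1\langle c^1\rangle\,|\cdots|\,u_r\langle c^r\rangle\,|\,0\big).$$
By Lemma 5, choose a process $R_\gamma\approx M_\gamma$. Put $\mathcal R=\{R_\gamma:\gamma\in G\}$. This set depends only on the test.

Since $⟦P⟧$ has one root, the initial runs of $[⟦P⟧,T]$ are indexed by $G$. The run indexed by $\gamma$ is presented by $N_P|M_\gamma$. Therefore
$$
\begin{aligned}
⟦P⟧\text{ passes }(k,T)
&\iff \text{every initial run is fair} &&\text{(Lemma 2)}\\
&\iff N_P|M_\gamma\text{ is fair for all }\gamma\in G &&\text{(Lemma 3, B1)}\\
&\iff P|R_\gamma\text{ is fair for all }\gamma\in G &&\text{(Lemma 4, B2, B1).}
\end{aligned}
$$

**(c)** If $P$ and $Q$ are fair testing equivalent, then $⟦P⟧$ and $⟦Q⟧$ pass the same tests by (b). The converse follows from (a). ∎

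## 6. Remarks on the statement

**Injectivity of tests.** In [5], a test uses a morphism of positions $k$, and the category of positions has monic arrows. The theorem needs this. The processes $a.0\,|\,\bar b.0$ and $a.\bar b.0+\bar b.a.0$ are strongly bisimilar. If a test could identify $a$ with $b$, then $\bar a.\heartsuit.0$ would separate them, since only the first could then synchronise internally and leave the test stuck.

**Players with repeated channels.** The paper [5] identifies the players of $X$ with monic maps $[n]\to X$, which presumes that the channels of each player are distinct. For such players our definitions are literally those of [5]. We also allowed players with repeated channels in tests, so that the result does not depend on this point.

- Forbidding such players only removes tests.
- Keeping them but giving them no views leaves their moves unconstrained. This is the same as giving them the strategy with one element on every view.

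Under either convention, the tests are among ours and include all $(h,⟦R⟧)$. So (a) and (b) still give (c).

**Preorders and infinite tests.** Parts (a) and (b) equally show that the translation preserves and reflects the fair testing *preorder*, given by inclusion of the sets of tests passed. As in [5], CCS tests may be infinite terms, and Lemma 5 uses this. We do not address the separate question, raised at the end of [5], of whether recursive tests suffice for recursive processes.
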